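\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumerate,booktabs,parskip,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{Liquidity of wagers and the exact range of the savings paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that at stage $n$ a casino accepts only integer multiples of a granule $\gamma_n\in(0,1]$ as wagers. For constant granules Teutsch found a {\em savings paradox}: a player can win unboundedly on outcomes where no member of a prescribed countable family of strategies can withdraw an unbounded amount. Barmpalias and Fang showed that the paradox disappears for timid players when the granules decrease to $0$, and asked for a classification that does not refer to timid or bold play. We give such a classification. For non-increasing granules, the paradox occurs exactly when they do not tend to $0$. For arbitrary granules, it is decided by an explicit integer recursion that depends on the spacing of the small granules. When these are evenly spread, the threshold lies at gaps of logarithmic length. For dyadic granules we also determine when betting under one granularity can be replaced by betting, or by saving, under another.
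\end{abstract}

\tableofcontents

\section{Introduction}
A gambler who may bet arbitrarily small amounts never has to choose between winning and saving. Each time his capital doubles, he can put some of it aside and continue with scaled-down wagers. Scaling is not available when wagers must be integers. This restriction was introduced into algorithmic randomness by \citet{BST}, and more general sets of wagers were studied by \citet{CDFT}, \citet{Peretz} and \citet{BP}. \citet{Teutsch} discovered that it can make saving impossible; a flaw in his proof was corrected by \citet{Peretz}.

To state the result, call a family of strategies a {\em saving cover} of a strategy $M$ if, on every sequence of outcomes where the capital of $M$ is unbounded, some member of the family withdraws an unbounded amount from the game. Teutsch's {\em savings paradox} is that some integer-valued strategy has no countable integer-valued saving cover.

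\citet{BF} let the unit of betting change over time. A strategy is {\em granular} if its wager at stage $n$ is an integer multiple of a given granule $\gamma_n$, and {\em timid} if in addition its wagers are $O(\gamma_n)$. For non-increasing dyadic granules they showed that a single saving strategy always suffices if and only if $\sum_n\gamma_n<\infty$. They also showed that if $\gamma_n\to0$, then every {\em timid} strategy has a countable granular saving cover. They left open the case of bold strategies, and asked whether the possibility of saving can be classified without distinguishing timid from bold play.

{\bf Our contribution.}
We first remove timidity from their theorem.
\begin{equation}\label{eq:bold}
\parbox{13cm}{{\em Saving against bold play:} if $\gamma_n\to0$, then every granular strategy has a countable granular saving cover, which is computable from the strategy and the granules.}
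\end{equation}
For non-increasing granules the condition $\gamma_n\to0$ is also necessary, so this answers the question. Without monotonicity it is far from necessary. We define a property of the granules, called {\em liquidity}, which says that stages with small granules cluster often enough to sustain a certain compound-interest scheme. Our main result is the following.
\begin{equation}\label{eq:exact}
\parbox{13cm}{{\em Exact range of the paradox:} for any sequence of granules in $(0,1]$, every granular strategy has a countable granular saving cover if and only if the sequence is liquid. If it is not, a timid strategy witnesses the failure.}
\end{equation}
For example, suppose that $\gamma_n=2^{-n}$ at the stages $n_0<n_1<\cdots$ and $\gamma_n=1$ elsewhere. There is no paradox if $n_{i+1}-n_i=o(\log i)$. The paradox occurs if $n_{i+1}-n_i\geq\epsilon\log i$ for some $\epsilon>0$ and all large $i$.

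Finally we allow the bettor and the savers to have different granules.
\begin{equation}\label{eq:two}
\parbox{13cm}{{\em Change of granularity:} for two granularities whose ratios are powers of $2$, we give necessary and sufficient conditions for the strategies of the first to have finite, or countable, saving covers in the second, and likewise for betting covers.}
\end{equation}

{\bf Earlier work and borrowed ideas.}
The closest earlier result is Theorem 3.5 of \citet{BF}. From its proof we take the plan of pairing a main strategy with backups that profit when the main strategy fails. The hedge itself is different: it is a finite doubling system, for which the capital of the given strategy serves as collateral. Saving from upcrossings appears in \citet{Peretz} and in \citet[Proposition 2.3]{BF}.

Our impossibility proofs use the quotient and remainder analysis of \citet{Teutsch}, in the form of the ratio-minimizing outcomes of \citet{BP}. The negative half of Theorem \ref{thm:two}(b) extends an argument which \citet{BLT} gave against a single granular supermartingale. Controlling many strategies through a weighted sum is the usual way to build computably random sequences; see \citet[Chapter 7]{Nies}. All proofs below are self-contained.

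{\bf Outline.}
Definitions and two elementary tools are in \S\ref{sec:def}. In \S\ref{sec:results} we state the results formally and prove \eqref{eq:two}, assuming the two halves of \eqref{eq:exact}. The positive half, which includes \eqref{eq:bold}, is proved in \S\ref{sec:cover}, and the negative half in \S\ref{sec:paradox}. Consequences for randomness and remaining questions are in \S\ref{sec:end}.

\section{Martingales, granules and liquidity}\label{sec:def}
We write $\lambda$ for the empty string, $\preceq$ for the prefix relation, and $\log$ for the binary logarithm. {\em Stage $n$} is the bet placed at a string of length $n$. A {\em supermartingale} is a function $N:2^{<\omega}\to[0,\infty)$ of the form
\[
N(\sigma1)=N(\sigma)-s_N(\sigma)+w_N(\sigma),\qquad N(\sigma0)=N(\sigma)-s_N(\sigma)-w_N(\sigma),
\]
where $s_N(\sigma)\geq0$ is the {\em marginal saving} and $w_N(\sigma)$ is the {\em wager} on outcome 1. Note that $|w_N(\sigma)|\leq N(\sigma)$, and that $N$ at most doubles in one stage. A {\em martingale} is a supermartingale with $s_N=0$. A {\em signed martingale} satisfies the same equations with $s_N=0$, but may be negative.

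The {\em savings} $S_N(\sigma)$ are the sum of $s_N$ over the proper prefixes of $\sigma$. Thus $\widehat N=N+S_N$ is a martingale with the same wagers as $N$. We say that $N$ {\em succeeds} on $X\in2^\omega$ if $\limsup_nN(X\restr n)=\infty$, and {\em saves} on $X$ if $S_N(X\restr n)\to\infty$. Since $\widehat N\geq N$, it is enough to consider betting strategies that are martingales.

\begin{defi}[Granularity and covers]
A {\em granularity} is a sequence $\gamma=(\gamma_n)$ of reals in $(0,1]$. A supermartingale is {\em $\gamma$-granular} if all its wagers at stage $n$ lie in $\gamma_n\mathbb Z$, and {\em timid} if in addition they are $O(\gamma_n)$. A family of supermartingales is a {\em saving cover} of $M$ if on each $X$ where $M$ succeeds, some member saves. It is a {\em betting cover} of $M$ if on each such $X$ some member succeeds.
\end{defi}

Any bounded sequence of positive granules can be rescaled into $(0,1]$. The setting of \citet{BF} is $\gamma_n=2^{-g(n+1)}$ for a non-decreasing $g:\Nat\to\Nat$. In claims about computability we take granules and strategies to be rational-valued. All other claims hold for arbitrary reals.

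\subsection{Compounding and liquid granularities}
Let $F=\{n_0<n_1<\cdots\}$ be an infinite set of stages and let $k\geq1$. The {\em $k$-blocks} of $F$ are the intervals $[n_{jk},n_{(j+1)k})$, $j\in\Nat$. Each contains exactly $k$ elements of $F$.

\begin{defi}[Liquidity]
Let $\ell_0,\ell_1,\dots$ be the lengths of the $k$-blocks of $F$. We call $F$ {\em $k$-compounding} if, for some $c_0\in\Nat$, the sequence
\begin{equation}\label{eq:rec}
c_{j+1}=c_j+\floor{c_j\cdot2^{-\ell_j}}
\end{equation}
is unbounded. Finite sets are not $k$-compounding. A granularity $\gamma$ is {\em liquid} if for every $k\geq1$ the set $F_k=\{n:\gamma_n\leq2^{-k}\}$ is $k$-compounding.
\end{defi}

Roughly, \eqref{eq:rec} describes an integer-valued player who is told, for each block, one string of outcomes that will not occur in it.

\begin{prop}[Tests for compounding]\label{prop:tests}
An infinite set $F$ is $k$-compounding if $\liminf_j\ell_j<\infty$, or if $\ell_j\leq\log j$ for all large $j$. It is not $k$-compounding if $\sum_j2^{-\ell_j}<\infty$.
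\end{prop}
\begin{proof}
If some length $\ell$ occurs infinitely often, take $c_0=2^\ell$. In the second case take $c_0\geq2^{\ell_j}$ for each of the finitely many exceptional $j$; then $c_j\geq c_0+j$ by induction. In the last case $c_j\leq c_0\prod_i(1+2^{-\ell_i})<\infty$.
\end{proof}

If $\gamma_n\to0$ then each $F_k$ is cofinite, so $\gamma$ is liquid. If $\inf_n\gamma_n>0$ then some $F_k$ is empty. Hence
\begin{equation}\label{eq:mono}
\text{a non-increasing granularity is liquid if and only if it tends to }0.
\end{equation}
The proposition also settles the example after \eqref{eq:exact}. Gaps of length $o(\log i)$ give $\ell_j=o(\log j)$ for every $k$. Gaps of length at least $\epsilon\log i$ give $\ell_j\geq2\log j$ for large $j$, once $k\geq2/\epsilon$.

\subsection{Betting on patterns and choosing greedy outcomes}
A {\em pattern} of size $s$ prescribes the outcomes of $s$ future stages. To {\em bet against} it with target $a$, we go through these stages in order. At each one we stake, on the opposite outcome, the least multiple of the granule that is at least $a$ plus our loss so far. We stop at the first win. To {\em bet on} a pattern with a given budget, we stake on the prescribed outcome the largest multiple of the granule that the budget allows. We add any winnings to the budget and stop at the first loss.

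\begin{lem}[Patterns]\label{lem:pat}
\begin{enumerate}[(a)]
\item Betting against a pattern of size $s$ with target $a\geq1$ never produces a loss above $2^{s+1}a$. Unless the pattern occurs, it ends with a net gain of at least $a$.
\item Suppose that all granules in a pattern of size $k$ are at most $2^{-k}$. If the pattern occurs, then betting on it turns a budget of $2^{1-k}$ into at least $1$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), a lost bet takes the total loss from $x$ to at most $2x+a+1\leq2x+2a$, so the loss never exceeds $2a(2^s-1)$. A won bet recovers the loss and at least $a$ more. In (b), a win takes the budget from $x$ to at least $2x-2^{-k}$. So $x-2^{-k}$, which starts at $2^{-k}$, at least doubles $k$ times.
\end{proof}

The second tool is for the casino. Let $M$ be a martingale with non-negative wagers, let $b$ be a real, and put $m=M-b$. Let $N$ be a supermartingale. At a string where $m>0$, the {\em greedy outcome} is 1 if $w_N\leq w_M\cdot N/m$, and 0 otherwise.

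\begin{lem}[Greedy outcomes]\label{lem:greedy}
\begin{enumerate}[(a)]
\item The greedy outcome keeps $m$ positive and does not increase $N/m$.
\item Suppose that $q=\floor{N/m}$ at the current string, and that $w_M=0$ or $w_N\in w_M\mathbb Z$. Then the greedy outcome decreases $N-qm$ by at least the marginal saving of $N$ plus the amount, if any, that $M$ loses.
\end{enumerate}
\end{lem}
\begin{proof}
Under outcome 1 the new value of $N$ is at most $N+w_N\leq(N/m)(m+w_M)$. Under outcome 0 we have $w_MN/m<w_N\leq N$, so $w_M<m$, and the new value of $N$ is at most $N-w_N<(N/m)(m-w_M)$. This gives (a).

For (b), if $w_M=0$ then $m$ is unchanged and $N$ does not gain from its bet. Otherwise $w_N=iw_M$ for an integer $i$, and the outcome is 1 exactly when $i\leq q$. Apart from the saving, $N-qm$ changes by $(i-q)w_M\leq0$ under outcome 1, and by $-(i-q)w_M\leq-w_M$ under outcome 0.
\end{proof}

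\section{The effect of liquidity on saving}\label{sec:results}
Our main theorem divides all granularities into three classes.

\begin{thm}[Classification]\label{thm:main}
Let $\gamma$ be any granularity.
\begin{enumerate}[(a)]
\item If $\sum_n\gamma_n<\infty$, every $\gamma$-granular martingale has a saving cover consisting of one $\gamma$-granular supermartingale.
\item If $\sum_n\gamma_n=\infty$ and $\gamma$ is liquid, every $\gamma$-granular martingale has a countable $\gamma$-granular saving cover, but some timid martingale has no finite one.
\item If $\gamma$ is not liquid, some timid martingale has no countable $\gamma$-granular saving cover.
\end{enumerate}
For non-increasing $\gamma$, case (c) applies if and only if $\inf_n\gamma_n>0$.
\end{thm}

The boundary between (b) and (c) is given by the next two theorems, which formalize \eqref{eq:bold} and \eqref{eq:exact}.

\begin{thm}[Countable cover under liquidity]\label{thm:cover}
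If $\gamma$ is liquid, then every $\gamma$-granular martingale $M$ has a countable $\gamma$-granular saving cover, whose members are uniformly computable from $M$ and $\gamma$.
\end{thm}

\begin{thm}[Paradox without liquidity]\label{thm:paradox}
If $\gamma$ is not liquid, there are $k\geq1$ and a martingale $M$, computable from $\gamma$, with the following properties.
\begin{enumerate}[(a)]
\item Each wager of $M$ at stage $n$ is $0$ or $\gamma_n$, and it is $0$ if $\gamma_n\leq2^{-k}$.
\item For every countable family of $\gamma$-granular supermartingales there is $X$ such that $M(X\restr n)\to\infty$ and each member of the family has bounded savings along $X$.
\end{enumerate}
\end{thm}

For \eqref{eq:two}, let $\delta=(\delta_n)$ be a sequence in $[0,1]$ such that each $\delta_n/\gamma_n$ is either $0$ or an integer power of $2$. We read $\delta_n=0$ as placing no restriction on the wager at stage $n$. This includes $\delta=\gamma$, unrestricted betting, and all pairs of granularities of the form $2^{-h(n)}$, $2^{-g(n)}$. For $c\in\mathbb Z$ put
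\[
E_c=\{n:\gamma_n>2^{-c}\delta_n\}\qquad\text{and}\qquad\Lambda_c=\sum_{n\in E_c}\gamma_n .
\]

\begin{thm}[Change of granularity]\label{thm:two}
For $\gamma,\delta$ as above, every $\delta$-granular martingale has
\begin{enumerate}[(a)]
\item a finite $\gamma$-granular saving cover if and only if $\Lambda_c<\infty$ for all $c$;
\item a countable $\gamma$-granular betting cover if and only if $\Lambda_c<\infty$ for some $c$;
\item a countable $\gamma$-granular saving cover if and only if $\Lambda_c<\infty$ for some $c$ and $\gamma$ is liquid.
\end{enumerate}
In (a) and (b), when the condition holds, a single strategy suffices.
\end{thm}

When $\delta=\gamma$ we have $\Lambda_c=0$ for $c\leq0$ and $\Lambda_c=\sum_n\gamma_n$ for $c>0$. So Theorem \ref{thm:main} follows from these three theorems and \eqref{eq:mono}, using the timid martingale of \S\ref{sec:nofinite} for the last claim in (b).

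{\em Comparison with \citet{Teutsch} and \citet{BF}.}
Teutsch's theorem is the case $\gamma_n=1$ of Theorem \ref{thm:paradox}. For non-increasing dyadic $\gamma$, the boundary between (a) and (b) in Theorem \ref{thm:main} is due to \citet[Theorem 3.1 and Lemma 3.3]{BF}. Their Theorem 3.5 gives the conclusion of Theorem \ref{thm:cover} when $M$ is timid and $\gamma$ is dyadic, non-increasing and vanishing.

The saving strategies in that theorem wager integer multiples of the wagers of $M$. This feature cannot be kept for general $M$. Indeed, Teutsch's martingale is granular for every dyadic granularity, and integer multiples of its wagers are integers.

\subsection{Scaling and rounding: the positive parts of Theorem \ref{thm:two}}\label{sec:round}
Let $M$ be a $\delta$-granular martingale. If $n\notin E_c$, then $2^{-c}\delta_n$ is a positive integer multiple of $\gamma_n$. So rounding the wager of $2^{-c}M$ down to a multiple of $\gamma_n$ makes no error outside $E_c$, and an error below $\gamma_n$ in $E_c$. Call this {\em following $M$ at scale $c$}.

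Suppose that $\Lambda_c<\infty$. Start with capital at least $2^{-c}M(\lambda)+\Lambda_c$ and follow $M$ at scale $c$. The resulting $\gamma$-granular martingale is at least $2^{-c}M$ everywhere, so it is a betting cover of $M$. This gives the positive part of (b). If $\gamma$ is also liquid, Theorem \ref{thm:cover} applied to this martingale gives the positive part of (c).

For (a), fix integers $B_c\geq\Lambda_c$ for $c\geq0$. The strategy $N$ starts at scale 0 with capital $M(\lambda)+B_0$, and follows $M$ at the current scale. If it is at scale $c$ and $2^{-c-1}M\geq B_{c+1}+1$, then it saves 1 and moves to scale $c+1$ before placing its bet. At stage $n$ and scale $c$ we have
\[
N\geq2^{-c}M+\sum\{\gamma_i:i\in E_c,\ i\geq n\},
\]
since this is preserved both by bets and by changes of scale. So $N$ is a supermartingale. Wherever $M$ succeeds, $N$ changes scale infinitely often, and therefore saves.

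\subsection{No finite saving cover: the negative part of Theorem \ref{thm:two}(a)}\label{sec:nofinite}
Suppose that $\Lambda_c=\infty$. Let $M(\lambda)=2$, and let $M$ wager $\gamma_n$ on outcome 1 at each $n\in E_c$, provided that it can afford to. It places no other bets. Then $M$ is timid and $2^cM$ is $\delta$-granular.

A finite saving cover can be replaced by its sum, so consider one $\gamma$-granular supermartingale $N$. Let $X$ consist of the greedy outcomes for $N$ and $m=M-1$. By Lemma \ref{lem:greedy}(a), along $X$ we have $M>1$, so $M$ bets at every stage of $E_c$. Moreover $\floor{N/m}$ reaches a final value $q$. From then on $N-qm\geq0$, so by Lemma \ref{lem:greedy}(b) the savings of $N$ and the total loss of $M$ are finite. Since the stakes of $M$ have infinite sum, $M\to\infty$ along $X$.

\subsection{No countable cover: concluding the proof of Theorem \ref{thm:two}}
Suppose that $\Lambda_c=\infty$ for all $c$. Let $M(\lambda)=1$, and at stage $n$ let $M$ wager on outcome 1 the largest amount permitted by $\delta$ that is at most $\gamma_nM/2$. Note that $M$ is positive.

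\begin{lem}\label{lem:lose}
Let $e\in\Nat$ and let $U$ be a martingale whose wagers at stage $n$ lie in $2^{-e}\gamma_n\mathbb Z$. Every string $\sigma$ has an infinite extension along which, from $\sigma$ on, $U$ does not increase and $M\to\infty$.
\end{lem}
\begin{proof}
Choose outcome 0 when $w_U>0$ and outcome 1 otherwise. Let $Z$ be the set of stages where 0 is chosen. Then $U$ does not increase, and $\sum_{n\in Z}\gamma_n\leq2^eU(\sigma)$. So the losses of $M$ multiply it, in total, by at least $\prod_{n\in Z}(1-\gamma_n/2)>0$, and $M$ stays above some $\mu>0$. Take $c$ with $2^c\leq\mu/4$. At each stage $n\geq|\sigma|$ in $E_c\setminus Z$ we have $\delta_n<\gamma_nM/4$, so $M$ is multiplied by at least $1+\gamma_n/4$. The product of these factors diverges.
\end{proof}

Let $N_1,N_2,\dots$ be $\gamma$-granular supermartingales, and put $U_0=0$ and $\sigma_0=\lambda$. Given $U_{i-1}(\sigma_{i-1})<1$, choose $e_i\in\Nat$ such that $U_i=U_{i-1}+2^{-e_i}\widehat N_i$ is below 1 at $\sigma_{i-1}$. By Lemma \ref{lem:lose}, extend $\sigma_{i-1}$ properly to $\sigma_i$ with $M(\sigma_i)\geq i$, keeping $U_i<1$ on the way. On the union of the $\sigma_i$ the martingale $M$ succeeds, while $\widehat N_i<2^{e_i}$ from $\sigma_{i-1}$ on. So no $N_i$ succeeds or saves there. This completes (b), and shows that the first condition in (c) is necessary.

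Finally, suppose that $\gamma$ is not liquid, and take $k$ and $M$ from Theorem \ref{thm:paradox}. Wherever $M$ bets we have $\delta_n\leq1<2^k\gamma_n$. So $2^kM$ is $\delta$-granular, and it has no countable $\gamma$-granular saving cover. This completes (c).

\section{Countable cover via side bets: proof of Theorem \ref{thm:cover}}\label{sec:cover}
Let $\gamma$ be liquid and let $M$ be a $\gamma$-granular martingale.

{\em Intuitive outline.}
We hold a sequence of trials, the $k$th of which concerns a pattern of size $k$. A main strategy bets a tiny amount on the pattern. A backup strategy copies $M$ and places side bets against the pattern. If infinitely many patterns occur, the main strategy saves. Otherwise a backup that joins late enough wins all its trials.

The backup may have to borrow about $2^k$ from its copy of $M$. So a trial is held only when $M$ cannot drop below that amount before the trial ends. If $M$ tends to infinity and such opportunities run out, then every block contains a string of outcomes that is known not to occur. Liquidity is the condition under which this knowledge can be exploited.

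{\em Windows and safe strings.}
For $k\geq1$, a {\em $k$-window} is a $(k+2)$-block of $F_{k+2}$ with its last two stages removed. It contains at least $k$ stages with $\gamma_n\leq2^{-k}$. Suppose that $|\sigma|$ is the first stage of a $k$-window $W$. We call $\sigma$ {\em $k$-safe} if
\[
M(\tau)\geq2^{k+1}\quad\text{for every }\tau\succeq\sigma\text{ of length }|\sigma|+|W|.
\]
By averaging, the same bound then holds at all strings between $\sigma$ and any such $\tau$.

\subsection{The saving strategies: construction for Theorem \ref{thm:cover}}
{\bf Upcrossings.} For each integer $a\geq1$, the strategy $O_a$ starts with capital $a$. It waits until $M<a$, copies the wagers of $M$ until $M>a+1$, saves 1, and repeats. Its capital is at least $a$ while it waits and at least $M$ while it copies.

{\bf Excluded strings.} For $k\geq1$ and $j,c\in\Nat$, the strategy $H_{k,j,c}$ starts with capital $c$ and a counter with value $c$. It acts in each $k$-window from the $j$th on. Let $\sigma$ be the string at the start of such a window $W$, and let $\ell=|W|+2$. If $\sigma$ is $k$-safe, the strategy stops for good. Otherwise let $\tau\succeq\sigma$ be the leftmost string of length $|\sigma|+|W|$ with $M(\tau)<2^{k+1}$, and put $a=\floor{x2^{-\ell}}$, where $x$ is the value of the counter.

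If $a=0$, the strategy skips the window. If $a\geq1$, it bets against the pattern leading from $\sigma$ to $\tau$, with target $2a$. If the pattern occurs, it stops for good. Otherwise it saves $a$ and adds $a$ to the counter. By Lemma \ref{lem:pat}(a), its loss within the window is at most $2^{\ell-1}\cdot2a\leq x$. Until it stops, its capital at the start of each window is at least the counter. So the capital is never negative.

{\bf Trials.} Along any sequence of outcomes, trial $k=1,2,\dots$ begins at the first $k$-safe prefix after the end of the previous trial, and lasts for the corresponding $k$-window. Its pattern prescribes outcome 1 at the first $k$ stages of this window that have $\gamma_n\leq2^{-k}$.
\begin{itemize}
\item The main strategy $T$ starts with capital $2=\sum_{k\geq1}2^{1-k}$. In trial $k$ it bets on the pattern with budget $2^{1-k}$. If the pattern occurs, it saves 1, which Lemma \ref{lem:pat}(b) allows.
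\item For $i\geq1$, the backup $N_i$ starts with capital $M(\lambda)$ and copies the wagers of $M$. In each trial $k\geq i$ it also bets against the pattern with target 1. At the end of the trial it stops for good if the pattern has occurred, and saves 1 if not.
\end{itemize}
Until it stops, $N_i\geq M$ between trials. During trial $k$ we have $N_i\geq M-2^{k+1}\geq0$, by Lemma \ref{lem:pat}(a) and $k$-safety.

Thus all these strategies are $\gamma$-granular supermartingales, and they are uniformly computable from $M$ and $\gamma$.

\subsection{Verification: concluding the proof of Theorem \ref{thm:cover}}
Suppose that $M$ succeeds on $X$. If $\liminf_nM(X\restr n)<a$ for some integer $a$, then $O_a$ saves on $X$. So assume that $M\to\infty$ along $X$.

Suppose that for some $k$ only finitely many prefixes of $X$ are $k$-safe. Choose $j$ such that, from the start of the $j$th $k$-window on, no prefix of $X$ is $k$-safe and $M\geq2^{k+1}$ along $X$. By liquidity, \eqref{eq:rec} has an unbounded solution $(c_i)$ for the $(k+2)$-blocks of $F_{k+2}$. None of the strings $\tau$ chosen by $H_{k,j,c_j}$ along $X$ is a prefix of $X$, since $M(\tau)<2^{k+1}$. So at the start of the $i$th window, for $i\geq j$, its counter is $c_i$ and its savings are $c_i-c_j$. Hence it saves on $X$.

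In the remaining case, every trial takes place along $X$. If infinitely many of their patterns occur, then $T$ saves on $X$. Otherwise there is $i$ such that no pattern occurs from trial $i$ on, and $N_i$ saves on $X$. \qed

\section{The paradox via rare signals: proof of Theorem \ref{thm:paradox}}\label{sec:paradox}
Fix $k$ such that $F_k$ is not $k$-compounding. Let $F=F_k$ if this set is infinite, and $F=F_k\cup\{2^i:i\in\Nat\}$ otherwise. By Proposition \ref{prop:tests}, $F$ is an infinite set which is not $k$-compounding, and the lengths of its $k$-blocks tend to infinity.

Throughout this section we multiply all granules and capitals by $\Gamma=2^k$. Thus
\[
1<\gamma_n\leq\Gamma\quad\text{for }n\notin F.
\]
A {\em saver} is a positive supermartingale whose wagers at each stage $n\notin F$ lie in $\gamma_n\mathbb Z$. Its wagers in $F$ are unrestricted. Adding 1 to a supermartingale does not change its savings, so it suffices to defeat countably many savers.

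{\em Intuitive outline.}
By \S\ref{sec:cover}, our martingale $M$ must constantly be in danger of losing much of its capital. We let it sleep until the outcomes spell out a signal. The signal is so unlikely that a saver gains only a bounded amount by betting against it. This is where the failure of liquidity is used. But the signal tolerates errors, so a saver of small capital cannot block it.

The casino wakes $M$ in order to reduce a saver to an integer multiple of $M$ plus a relatively small, non-negative remainder. It then forces the remainder to stop betting outside $F$. The bets of the remainder in $F$ are controlled by adding it to a martingale which is kept below 1.

\subsection{The betting strategy and the conditions}
{\em Rounds and signals.}
Round $j$ is the union $R_j$ of the $k$-blocks of $F$ numbered $3j$, $3j+1$ and $3j+2$. It contains $K=3k$ stages of $F$. Let $d_j$ be the least length of its three blocks, and put $z_j=\floor{\sqrt{d_j}}$. The first $2(d_j-k)$ stages of $R_j\setminus F$ are {\em signal stages}. The remaining stages of $R_j\setminus F$, of which there are at least $d_j-k$, are {\em action stages}.

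The round is {\em triggered} if at most $z_j$ of its signal stages have outcome 0. For fair coin tosses this has probability $p_j\leq(2d_j)^{z_j}4^{k-d_j}$. Since $d_j\to\infty$, we can fix $j_0$ such that
\begin{equation}\label{eq:par}
p_j\leq2^{-d_j-K-4}\quad\text{and}\quad3\Gamma\leq z_j\leq d_j-k\qquad\text{for all }j\geq j_0.
\end{equation}
From now on only rounds $j\geq j_0$ are considered. A string of length $\min R_j$ is a {\em start} of round $j$.

{\em The martingale.}
Write $M^*(\sigma)=\max_{\rho\preceq\sigma}M(\rho)$ and let $M(\lambda)=2\Gamma$. In a triggered round with start $\sigma$, the martingale $M$ wagers $\gamma_n$ on outcome 1 at each of the first $\ceil{3M^*(\sigma)}$ action stages $n$, provided that it can afford to. If there are fewer action stages, it does so at all of them. It places no other bets.

So $M$ is computable from $\gamma$ and satisfies clause (a) of Theorem \ref{thm:paradox} after undoing the scaling. Since $\ceil{3M^*}\leq4M^*$,
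\begin{equation}\label{eq:growth}
\text{within a round, $M^*$ grows by a factor of at most $A:=1+4\Gamma$.}
\end{equation}

{\em Conditions.}
Let $\zeta(n)=\min\{z_j:j\geq j_0,\ \max R_j\geq n\}$, which is non-decreasing and unbounded. Consider a tuple $P=(\sigma,b,\psi,U)$ in which
\begin{itemize}
\item the {\em stem} $\sigma$ is a string of length at least $\min R_{j_0}$, and the {\em floor} $b$ is a real with $b\geq\Gamma$;
\item the {\em ceiling} $\psi$ is a non-decreasing unbounded real function with $b+2\Gamma\leq\psi(n)\leq\zeta(n)$ for $n\geq|\sigma|$;
\item $U$ is a signed martingale on the extensions of $\sigma$, whose wagers outside $F$ are 0.
\end{itemize}
Let $[P]$ be the set of $\tau\succeq\sigma$ such that
\[
M(\rho)>b,\qquad M^*(\rho)\leq\psi(|\rho|),\qquad U(\rho)<1\qquad\text{whenever }\sigma\preceq\rho\preceq\tau.
\]
We call $P$ a {\em condition} if $\sigma\in[P]$ and $U\geq0$ on $[P]$. A condition $P'$ {\em extends} $P$ if $[P']\subseteq[P]$ and its floor is at least that of $P$. The {\em room} of $\tau\in[P]$ is $\psi(|\tau|)/M^*(\tau)$.

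Any string of length $\min R_{j_0}$, together with $b=\Gamma$, $\psi=\zeta$ and $U=0$, forms a condition. In any condition, every string in $[P]$ has a child in $[P]$. At a stage in $F$, take an outcome that does not increase $U$. At other stages, take outcome 1 if $M\leq b+\Gamma$, and 0 otherwise. In particular, $[P]$ contains the start of some round.

\subsection{Waiting without being exploited}
We first show that the casino can let $M$ sleep for as long as it wishes, while keeping a given saver bounded.

\begin{lem}[Waiting]\label{lem:wait}
For every condition $P=(\sigma,b,\psi,U)$ and every saver $N$, there are $\beta<1$ and $C\geq1$ such that $[P]$ contains starts of rounds with arbitrarily large room, all with the same value of $M$, at which $U+N/C\leq\beta$.
\end{lem}
\begin{proof}
Take a start $\tau\in[P]$ of some round $j$. Choose $\beta<1$ and an integer $C\geq1$ with $U(\tau)+N(\tau)/C\leq\beta$. Write $d=d_j$, $p=p_j$ and $t=N(\tau)$, and note that $t<C$. Put
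\[
C'=C+\floor{C2^{-d}}.
\]
We claim that $\tau$ can be extended through the round, without triggering it, so that $U+N/C'\leq\beta$ all along.

For $\rho\succeq\tau$ let $V(\rho)$ be the probability, given $\rho$, that round $j$ is triggered. This is a martingale with $V(\tau)=p$ and no wagers in $F$. Put $\mu=2^{K+2}t$, and choose outcomes as follows.
\begin{enumerate}[(i)]
\item At a stage in $F$, do not increase $U+N/C'$.
\item At the first stage outside $F$ where $w_N\neq0$, if there is one, make $N$ lose.
\item At all other stages outside $F$, do not increase $\widehat N+\mu V$.
\end{enumerate}
The supermartingale $N+\mu V$ does not increase under (iii). It at most doubles at each of the other stages, of which there are at most $K+1$. By \eqref{eq:par} it stays at most $2^{K+1}(t+\mu p)<\mu$. So $V<1$ throughout, and the round is not triggered.

Let $G$ be the net gain so far from the bets of $N$ at stages of this round outside $F$. Before (ii) is applied we have $G=0$ and $V\leq p$. Just afterwards $G\leq-1$ and $V\leq2p$, and from then on $G+\mu V$ does not increase. Hence at all times
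\[
G\leq\max\{0,\ 2\mu p-1\}\leq\max\{0,\ t2^{-d-1}-1\}.
\]
If $G>0$, then $C>t>2^{d+1}$, and so $C'/C\geq1+2^{-d-1}\geq1+G/t$. Thus $(t+G)/C'\leq t/C$, whatever the sign of $G$. By (i), and since $U$ does not bet outside $F$,
\[
U+N/C'\leq U(\tau)+(t+G)/C'\leq U(\tau)+t/C\leq\beta.
\]
This proves the claim. Since $M$ does not bet in the round, the extension lies in $[P]$.

Now repeat the claim in every later round, each time replacing $C$ by $C'$. The successive values of $C$ follow \eqref{eq:rec} along a subsequence of the block lengths. Each map $c\mapsto c+\floor{c2^{-\ell}}$ is non-decreasing and never lowers its argument. So these values are dominated by a solution of \eqref{eq:rec}, which is bounded because $F$ is not $k$-compounding. Take their maximum as the final $C$. The room tends to infinity, because $M$ is constant and $\psi$ is unbounded.
\end{proof}

\begin{lem}[Raising the floor]\label{lem:raise}
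Every condition $P=(\sigma,b,\psi,U)$ has an extension with a longer stem and floor $b+1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:wait} with $N=1$, there is a start $\tau\in[P]$ of a round with room at least $A$. Extend $\tau$ through this round to $\sigma'$, choosing outcome 1 outside $F$ and not increasing $U$ in $F$. The round is triggered, and $M$ wins at least one bet and loses none. So $M(\sigma')>b+1$, and $\sigma'\in[P]$ by \eqref{eq:growth}. Also $\psi(|\sigma'|)\geq Ab\geq b+1+2\Gamma$. Hence $(\sigma',b+1,\psi,U)$ is the required condition.
\end{proof}

\subsection{Reducing a saver to a small remainder}\label{sec:rem}
In this subsection and the next, fix a condition $P=(\sigma,b,\psi,U)$ and a saver $N$. Put $m=M-b$, which is positive on $[P]$. Greedy outcomes always refer to this $N$ and $m$.

By Lemma \ref{lem:wait} we can fix $\epsilon\in(0,1]$ and $\beta<1$ such that
\[
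\Psi:=U+\epsilon N/m
\]
is at most $\beta$ at strings of $[P]$ with arbitrarily large room. Let $u_L$ be the infimum of $\Psi$ over the strings of $[P]$ with room at least $L$. This is non-decreasing in $L$, and its limit $u$ satisfies $0\leq u\leq\beta$. Below we only consider $L\geq1$ with $u+1/L<1$.

A string is {\em $L$-good} if it lies in $[P]$, has room at least $L$, and satisfies $\Psi<u+1/L$. There are $L$-good strings for every $L$, and the notion becomes stronger as $L$ grows.

\begin{lem}[Stability of good strings]\label{lem:stable}
For every $L$ there is $L'\geq L$ such that, for each $L'$-good $\tau$:
\begin{enumerate}[(a)]
\item if $|\tau|\in F$, then both children of $\tau$ are $L$-good;
\item the greedy extension of $\tau$ to the end of the round containing stage $|\tau|$ is $L$-good.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), both children have the same values of $M$ and $M^*$ as $\tau$, and the average of $\Psi$ over them is at most $\Psi(\tau)$. The child with the smaller value has $U\leq\Psi<1$. So it lies in $[P]$, and has $\Psi\geq u_{L'}$. Therefore both children satisfy
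\[
U\leq\Psi\leq2\Psi(\tau)-u_{L'}<u+2/L'+(u-u_{L'}).
\]
The last expression is below $u+1/L$ when $L'$ is large.

For (b), consider a run of consecutive greedy outcomes outside $F$, within one round. It leaves $U$ unchanged. By Lemma \ref{lem:greedy}(a) it keeps $m$ positive and does not increase $\Psi$. By \eqref{eq:growth} it therefore takes an $AL$-good string to an $L$-good one. The rest of the round consists of at most $K+1$ such runs and at most $K$ stages of $F$. So (b) follows by applying this observation and (a) a bounded number of times.
\end{proof}

At good strings $N/m<1/\epsilon$, because $U\geq0$ and $\Psi<1$. So the least value of $\floor{N/m}$ on the $L$-good strings is bounded and non-decreasing in $L$. Let $q$ be its final value, attained for all $L\geq L_0$, and define the {\em remainder} $r=N-qm$. Then
\begin{equation}\label{eq:q}
\parbox{12.5cm}{$r\geq0$ at every $L_0$-good string, and for every $L$ some $L$-good string has $r<m$.}
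\end{equation}

\begin{lem}[Small remainders]\label{lem:small}
For every $e\in\Nat$ and every $L$, there is an $L$-good start of a round at which $r<2^{-e}m$ and $m>e$.
\end{lem}
\begin{proof}
We use induction on $e$. The case $e=0$ follows from \eqref{eq:q} and Lemmas \ref{lem:stable}(b) and \ref{lem:greedy}(a).

For the step from $e$ to $e+1$, we may assume that $L\geq\max\{L_0,4,1/\epsilon\}$. Take $L'$ from Lemma \ref{lem:stable}. By the induction hypothesis, there is an $L'$-good start $\tau$ of a round $j$ with $r(\tau)<2^{-e}m(\tau)$ and $m(\tau)>e$. Note that
\begin{equation}\label{eq:room}
L\cdot M^*(\tau)\leq\psi(|\tau|)\leq z_j\leq d_j-k.
\end{equation}
Let $\tau'$ be the greedy extension of $\tau$ through the round. It is $L$-good, so $r(\tau')\geq0$. Since $N/m$ does not increase, $\floor{N/m}=q$ throughout the round.

Up to the last signal stage $M$ does not bet. So $N$ does not increase there, and it loses at least 1 at each signal stage with outcome 0. By \eqref{eq:room} we have $N(\tau)<m(\tau)/\epsilon\leq z_j$. Hence the round is triggered.

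By \eqref{eq:room} again, there are at least $4M^*(\tau)$ action stages. Also $M>b\geq\Gamma$ throughout. So $M$ places all of its $\ceil{3M^*(\tau)}$ bets, and their stakes sum to at least $3M^*(\tau)$. By Lemma \ref{lem:greedy}(b), $r$ does not increase, and the lost stakes sum to at most $r(\tau)<M^*(\tau)$. Therefore
\[
m(\tau')\geq m(\tau)+M^*(\tau)\geq\max\{2m(\tau),\ m(\tau)+1\}\qquad\text{and}\qquad r(\tau')\leq r(\tau).
\]
So $\tau'$ is as required.
\end{proof}

\subsection{Freezing the remainder: concluding the proof of Theorem \ref{thm:paradox}}
\begin{lem}[Bounding the savings]\label{lem:freeze}
The condition $P$ has an extension $P'$ such that $S_N$ is bounded on $[P']$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:stable}(a), fix $L\geq L_0$ such that both children of any $L$-good string with length in $F$ are $L_0$-good. Put $\theta=u+1/L$. By Lemma \ref{lem:small}, take a $4L$-good string $\tau$ with $m(\tau)\geq4\Gamma$ and $r(\tau)<m(\tau)/(16\Gamma L)$. Let $D=\floor{m(\tau)/(4\Gamma)}$. Then $D\geq1$ and $r(\tau)/D<1/(2L)$.

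On the extensions of $\tau$ define
\[
\widehat r=r+S_N-S_N(\tau)\qquad\text{and}\qquad\Phi=U+\epsilon q+\widehat r/D.
\]
Both are signed martingales, and $\widehat r\geq r$. We have $\Phi(\tau)\leq\Psi(\tau)+r(\tau)/D<\theta$. Since $\Psi=U+\epsilon q+\epsilon r/m$,
\begin{equation}\label{eq:dom}
\Psi\leq\Phi\quad\text{wherever $r\geq0$ and $m\geq D$.}
\end{equation}

{\em A chain of trees.}
For $0\leq i\leq D$ put
\[
b_i=M(\tau)-(i+1)\Gamma\qquad\text{and}\qquad\psi_i=\psi/(2L)+i\Gamma.
\]
We have $D\Gamma\leq m(\tau)/4$ and $M^*(\tau)\leq\psi(|\tau|)/(4L)$. Hence, for $n\geq|\tau|$,
\begin{equation}\label{eq:bi}
b_i\geq b+D\qquad\text{and}\qquad b_i+2\Gamma\leq2M^*(\tau)\leq\psi_i(n)\leq\psi(n)/L.
\end{equation}
Let $Q_i$ be the set of $\rho\succeq\tau$ such that $M>b_i$, $M^*\leq\psi_i$ and $\Phi<\theta$ hold at every string from $\tau$ to $\rho$. Then $\tau\in Q_0\subseteq Q_1\subseteq\cdots\subseteq Q_D$.

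We claim that every $\rho\in Q_D$ is $L$-good. This is true of $\tau$. Suppose that $\rho\in Q_D$ has an $L$-good parent $\pi$. By \eqref{eq:bi}, at $\rho$ we have $m>D$ and $LM^*\leq\psi$. We first check that $\rho\in[P]$ and $r(\rho)\geq0$.
\begin{itemize}
\item If $|\pi|\in F$, this holds by the choice of $L$ and \eqref{eq:q}.
\item If $|\pi|\notin F$, then $U(\rho)=U(\pi)$, so $\rho\in[P]$. If $r(\rho)$ were negative, we would have $\Psi(\rho)<U(\pi)+\epsilon q\leq\Psi(\pi)<\theta$. Then $\rho$ would be $L$-good, contrary to \eqref{eq:q}.
\end{itemize}
Now \eqref{eq:dom} gives $\Psi(\rho)\leq\Phi(\rho)<\theta$, which proves the claim. In particular $Q_D\subseteq[P]$, and on $Q_D$ we have $U\geq0$, $r\geq0$ and $\Phi\geq0$.

{\em A tree on which $\Phi$ bets only in $F$.}
Let $v_i$ be the infimum of $\Phi$ on $Q_i$. Since $v_0<\theta<1$ and $v_D\geq0$, there is $i<D$ with $v_i<v_{i+1}+1/D$. Put $\theta'=\min\{\theta,\ v_{i+1}+1/D\}$. Then $\theta'>v_i\geq0$, so we can choose $\sigma'\in Q_i$ with $\Phi(\sigma')<\theta'$. Let $Q'$ be the set of $\rho\succeq\sigma'$ in $Q_i$ such that $\Phi<\theta'$ at every string from $\sigma'$ to $\rho$.

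Suppose that $\rho\in Q'$ has length $n\notin F$. The wager of $\Phi$ at $\rho$ is $(w_N-qw_M)/D$, which is a multiple of $\gamma_n/D$. If it were non-zero, one child of $\rho$ would have $\Phi<\theta'-1/D\leq v_{i+1}$. This child would lie in $Q_{i+1}$, because $M$ changes by at most $\Gamma$ in one stage. That contradicts the definition of $v_{i+1}$. So on $Q'$ the wagers of $\Phi$ outside $F$ are 0.

{\em The new condition.}
Let $U'$ be the signed martingale on the extensions of $\sigma'$ that starts at $\Phi(\sigma')/\theta'$, copies the wagers of $\Phi/\theta'$ in $F$, and does not bet elsewhere. Put $P'=(\sigma',b_i,\psi_i,U')$. By induction on length, $U'=\Phi/\theta'$ on $Q'$ and on the children of its members, and hence $[P']=Q'$. Together with \eqref{eq:bi}, this shows that $P'$ is a condition extending $P$. On $[P']$ we have
\[
S_N-S_N(\tau)=\widehat r-r\leq\widehat r\leq D\Phi<D.\qedhere
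\]
\end{proof}

Now let $N_1,N_2,\dots$ be savers. Starting from any condition, build a sequence of extensions by alternately applying Lemma \ref{lem:raise} and applying Lemma \ref{lem:freeze} to the next $N_i$. Let $X$ be the union of the stems. For each condition $P$ in the sequence, all sufficiently long prefixes of $X$ lie in $[P]$. The floors tend to infinity, so $M(X\restr n)\to\infty$. Each $N_i$ has bounded savings along $X$. This proves Theorem \ref{thm:paradox}. \qed

\section{Conclusion and discussion}\label{sec:end}
The possibility of saving can be classified in terms of the granules alone. Summability decides whether one saving strategy is enough, and liquidity decides whether countably many are. Restricting the given betting strategy to timid play moves neither boundary. The boldness of the {\em savers} does matter: by \citet[Theorem 3.2]{BF}, for non-increasing dyadic granules with divergent sum, some timid strategy has no countable cover by timid savers.

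The results translate directly to algorithmic randomness. For a computable granularity $\gamma$, call $X$ {\em $\gamma$-random} if no computable $\gamma$-granular martingale succeeds on it. Call it {\em $\gamma$-saving random} if no computable $\gamma$-granular supermartingale saves on it. By Theorems \ref{thm:cover} and \ref{thm:paradox}, these two notions coincide if and only if $\gamma$ is liquid. For computable $\gamma,\delta$ as in Theorem \ref{thm:two}, the martingales in the proof of clause (b) can be taken to be computable. So $\gamma$-randomness implies $\delta$-randomness if and only if some $\Lambda_c$ is finite.

Two cases are not treated here. The first is that of unbounded granules, where some stages are open only to rich players. The second is the comparison of two granularities whose ratios are not powers of 2.

\end{document}
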